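\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\tC}{\widetilde{\mathsf{C}}}
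\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bpsi}{\boldsymbol{\widetilde{\psi}}}
\newcommand{\nG}{\nabla_{\mathsf{G}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The mdQME for General Split AKSZ Sigma Models]{The Modified Differential Quantum Master Equation for General Split AKSZ Sigma Models on Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo, Moshayedi and Wernli proved the modified differential Quantum Master Equation for split AKSZ Sigma Models that are unimodular and have no hidden faces anomalies. We remove both assumptions in every dimension $d\geq 2$. For a propagator built from the Mathai--Quillen form, every hidden face integral vanishes, and the whole anomaly is the Euler form of the source times the modular cocycle of the target. On a connected source the equation then holds after an explicit one-loop counterterm, unless the source is closed with nonzero Euler characteristic and the modular class is nonzero. In that case no quantum correction can restore it. For $d\geq 3$ we also compute the quantum BFV boundary operator in closed form.
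\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The aim of this paper is to decide which split AKSZ theories admit a globalized perturbative quantization on a given compact oriented $d$-manifold $\Sigma$, possibly with boundary.

A \textsf{split AKSZ Sigma Model} is a theory of the type introduced in \cite{AKSZ} whose target is a shifted cotangent bundle $T^*[d-1]M$. Using the BV-BFV formalism of Cattaneo, Mnev and Reshetikhin \cite{CMR}, Cattaneo, Moshayedi and Wernli \cite{CMW} expand such a theory around all constant maps $x$ at once. Their main theorem is that the resulting state $\bpsi$ satisfies the \textsf{modified differential Quantum Master Equation} (mdQME)
\begin{equation}\label{eq:mdQME}
\nG\bpsi=0,\qquad \nG=\dd_x-\ii\hbar\Delta+\frac{\ii}{\hbar}\bOm .
\end{equation}
Here $\Delta$ is the BV Laplacian on residual fields and $\bOm$ is the BFV boundary operator. They also prove $\nG^2=0$. Both results rest on two assumptions. The theory must be \textsf{anomaly free}: the \textsf{hidden faces} of configuration spaces, where at least three bulk points collide, must contribute zero. It must also be \textsf{unimodular}: self-contractions of the vertex tensors must vanish, so that tadpoles can be discarded. Particular models are developed further in \cite{CMW2,MS}.

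In flat space the hidden faces vanish by Kontsevich's lemmas \cite{K1,K2}. On a general $\Sigma$ the singular part of the propagator involves the curvature, and a hidden face produces a characteristic form; see \cite{AS,BC} for $d=3$. Elliott and Gwilliam \cite{EG} determine the cohomology groups that contain the obstruction to passing from flat space to oriented manifolds. The result closest to ours is due to Khoroshkin and Willwacher \cite{KW}. They assemble the characteristic forms into a Maurer--Cartan element of the graph complex and show that it is \emph{gauge equivalent} to the Euler class times the tadpole for even $d$, and to a series of two-vertex graphs for odd $d$. Graph complexes for manifolds with boundary are studied in \cite{CILW}. The theorem of \cite{KW} predicts the shape of the bulk anomaly, but it does not evaluate the individual integrals, and it leaves room for unknown counterterms of arbitrarily high loop order. At the boundary, \cite[Remark 4.22]{CMR} leaves open whether certain loop corrections to $\bOm$ are nonzero, even for $BF$ theory.

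The \textsf{modular class} is known to be the first obstruction to the Quantum Master Equation \cite{LS}. For surfaces, its interplay with the Euler characteristic appears in finite-dimensional models \cite{BMZ,V} and in the Poisson Sigma Model \cite{BCM}. Tadpoles on the disk are treated in \cite{CF}.

We evaluate the hidden face integrals one by one, on any Riemannian manifold. The method combines two earlier ideas. The first is the descent from dimension $d$ to $d-2$, which \cite{KW} carry out up to gauge equivalence by equivariant localization. The second is the use of Schwinger parameters in the flat non-renormalization theorems of \cite{GKW,BG,WW,BH}. Our new observation is that, for the Mathai--Quillen form \cite{MQ}, Schwinger parameters turn the descent into an exact Gaussian integral (Lemma \ref{lem:gauss}), and that this also works at the boundary.

\subsection{Main results}
Let $\Sigma$ be connected, of dimension $d\geq2$. We use \textsf{adapted} propagators (Definition \ref{def:adapted}). These exist for every metric that is a product near the boundary and for every choice of representatives of the residual fields. The first assumption of \cite{CMW} then always holds.

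\begin{thm*}[\ref{thm:hidden} and Corollary \ref{cor:hidden}]
For an adapted propagator, the integral of every Feynman graph over every hidden face is zero.
\end{thm*}

The second assumption can be replaced by a necessary and sufficient condition. Call a theory on $\Sigma$ \textsf{exceptional} if $d$ is even, $\Sigma$ is closed, $\chi(\Sigma)\neq0$ and the modular class of the target (Definition \ref{def:modular}) is nonzero.

\begin{thm*}[\ref{thm:mdQME}, \ref{thm:flat} and \ref{thm:sharp}]
Consider any split AKSZ theory on $\Sigma$. If it is not exceptional, then its full covariant state, with tadpoles and with an explicit one-loop counterterm, satisfies
\[
\Big(\dd_x-\ii\hbar\Delta+\frac{\ii}{\hbar}\bOm\Big)\bpsi=0,
\]
and $\nG^2=0$. The counterterm is zero for odd $d$. If the theory is exceptional, then no effective action with the same tree part solves the mdQME.
\end{thm*}

In particular no condition on the target is needed if $\de\Sigma\neq\varnothing$ or if $d$ is odd. If all self-contractions of vertices vanish, there are no tadpoles and no counterterm is needed, and we recover the statement of \cite{CMW} without its anomaly assumption. Finally, we determine the boundary operator.

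\begin{thm*}[\ref{thm:Omega}]
For $d\geq3$, only graphs with exactly one bulk vertex contribute to the interaction part of $\bOm$. Their sum is the closed expression \eqref{eq:closed}.
\end{thm*}

This answers the question of \cite{CMR} for adapted propagators. We do not treat $d=1$, gluing, or the dependence of the state on the propagator.

\subsection{Summary}
The paper is arranged as follows.
\begin{itemize}
\item In Section \ref{sec:AKSZ} we fix notation for the classical theory and define the modular class.
\item In Section \ref{sec:quant} we define adapted propagators, the state and the boundary operator.
\item In Section \ref{sec:hidden} we prove that hidden faces vanish.
\item In Section \ref{sec:mdQME} we compute the anomaly, deduce the mdQME and the flatness of $\nG$, and treat the exceptional case.
\item In Section \ref{sec:Omega} we compute $\bOm$ for $d\geq3$.
\end{itemize}
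Two technical points are deferred to appendices.
\begin{itemize}
\item Appendix \ref{app:conf} describes the faces of configuration spaces and their orientations.
\item Appendix \ref{app:prop} constructs adapted propagators.
\end{itemize}

\section{Split AKSZ Sigma Models}\label{sec:AKSZ}

\subsection{Conventions}
Throughout, $\Sigma$ is a compact connected oriented Riemannian manifold of dimension $d\geq2$, and the metric is a product near the boundary. We fix a decomposition $\de\Sigma=\de_1\Sigma\sqcup\de_2\Sigma$ into unions of components, either of which may be empty. Boundaries are oriented with the \emph{inward} normal first. A form vanishes on a submanifold if its pullback does. We write
\[
\eps=-\ii\hbar,\qquad\text{so that}\qquad \nG=\dd_x+\eps\Delta+\eps^{-1}\bOm .
\]
Signs follow the Koszul rule for the total degree. Integrals act from the right: $\int\beta\alpha=\beta\int\alpha$ if $\beta$ is a coefficient or is pulled back from the base of the fibration.

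\subsection{The formal global action}
The theory is given by a finite-dimensional graded manifold $M$ and a function $\Theta$ of degree $d$ on $T^*[d-1]M$ with $\{\Theta,\Theta\}=0$. Choose a formal exponential map on $M$. As in \cite{CMW}, we write $\dd_x$ and the Grothendieck connection in a frame of $TM$ over an open subset $B$ of the body of $M$. The frame gives linear coordinates $y^i,\xi_i$ on $T^*[d-1]T_xM$, with $|y^i|+|\xi_i|=d-1$. Put
\[
\calA=\Omega^\bullet(B)[[\kappa,y,\xi]],
\]
where $\kappa$ is a formal coupling constant of degree $0$.

Given a finite set of vertices, we take one copy $y_v,\xi_v$ of the coordinates for each vertex $v$, and write $f_v$ for $f$ in these variables. The contraction operators
\[
D_{uv}=\sum_i\frac{\de}{\de y^i_u}\frac{\de}{\de \xi_{i,v}}
\]
have degree $1-d$ and graded commute with each other. For a single copy we write $D=D_{vv}$. Let $\mult$ identify the copies indexed by a set $S$ with a single copy $w$. By the chain rule,
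\begin{equation}\label{eq:leibniz}
D_{ww}\mult=\mult\sum_{u,v\in S}D_{uv},\qquad
D_{tw}\mult=\mult\sum_{v\in S}D_{tv}\quad(t\notin S),
\end{equation}
and likewise for $D_{wt}$. After changing the signs of some $\xi_i$ if necessary, the canonical Poisson bracket is
\begin{equation}\label{eq:bracket}
\{f,g\}=(-1)^{(d-1)|f|}\mult\big(D_{12}+(-1)^dD_{21}\big)(f_1g_2).
\end{equation}

Let $\Theta_x$ be the Taylor expansion of $\Theta$ at $x$. Write the Grothendieck connection as $\dd_x+\{R,\cdot\}$, where $R$ is a $1$-form on $B$ that is linear in $\xi$. The interaction term of the formal global action of \cite[Section 3]{CMW} is
\[
I=\kappa\Theta_x+R\in\calA,\qquad |I|=d .
\]
The connection is flat, $\Theta_x$ is a flat section and $\{\Theta_x,\Theta_x\}=0$. Together these say that
\begin{equation}\label{eq:CME}
\dd_xI+\tfrac12\{I,I\}=0 .
\end{equation}
Hence $\delta=\dd_x+\{I,\cdot\}$ is a differential on $\calA$.

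\begin{rem}
Only \eqref{eq:CME} will be used, so $B$ may be any manifold over which $I$ is given. For instance, one can cover the whole body of $M$ at once by taking for $B$ the total space of a frame bundle.
\end{rem}

\subsection{The modular class}
Let $d$ be even. Then $D$ is odd, $D^2=0$, and by \eqref{eq:leibniz} $D$ is a BV operator generating the bracket \eqref{eq:bracket}. It is therefore a derivation of the bracket. Applying it to \eqref{eq:CME} gives $\delta(DI)=0$.

\begin{defn}[Modular class]\label{def:modular}
For even $d$, the \textsf{modular cocycle} is $\mu=DI$ and the \textsf{modular class} is $[\mu]\in H^1(\calA,\delta)$.
\end{defn}

Up to sign, $\mu$ is the divergence of $I$ regarded as a multivector field in $y$. The vanishing of all self-contractions of vertices, including the $R$ vertices, is the stronger condition $\mu=0$.

\begin{ex}[$BF$ theory]\label{ex:BF}
Let $M=\mathfrak g[1]$ for a Lie algebra $\mathfrak g$, and let $\Theta=\frac12\langle\xi,[y,y]\rangle$. Then $B$ is a point and $\mu=\pm\kappa\tr\ad_y$. If $f$ has degree $0$, then $f|_{\xi=0}$ does not depend on $y$, so $\delta f$ vanishes at $\xi=0$. Thus $[\mu]=0$ if and only if $\mathfrak g$ is unimodular.
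\end{ex}

\section{Perturbative quantization}\label{sec:quant}
We follow the construction of \cite{CMR,CMW}. To keep track of signs we write the sums over Feynman graphs as exponentials of contraction operators.

\subsection{The angular form}
Let $V\to Y$ be an oriented Euclidean vector bundle of rank $n$, with a metric connection $\nabla$ of curvature $F$. Let $s$ be the tautological section on the total space. In an oriented orthonormal frame, the \textsf{Mathai--Quillen form} is
\begin{equation}\label{eq:MQ}
\Phi_n(s)=\pi^{-n/2}\ee^{-|s|^2}\sum_{\substack{S\subset\{1,\dots,n\}\\ |S|\text{ even}}}\sgn(S,S^c)\,\Pf(F_S/2)\,(\nabla s)^{S^c}.
\end{equation}
It is independent of the frame, is closed, and has fiber integral $1$ (see \cite{MQ} and \cite[Section 1.6]{BGV}). It is multiplicative under direct sums and changes sign with the orientation. Its restriction to the zero section is the Euler form $\Eu(V)=\Pf(F/2\pi)$, which is zero for odd $n$.

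For $v\neq0$ and $r>0$ write $\Phi_n(rv)=\dd r\,\alpha_r+\beta_r$, where $\alpha_r$ and $\beta_r$ do not contain $\dd r$. The \textsf{angular form} is
\begin{equation}\label{eq:eta}
\eta(v)=\int_0^\infty\alpha_r\,\dd r .
\end{equation}
Being an integral along rays, it is pulled back from the sphere bundle. The properties of $\Phi_n$ give
\begin{equation}\label{eq:etaprops}
\int_{S^{n-1}}\eta=1,\qquad \dd\eta=-\Eu(V),\qquad \eta(gv)=\det(g)\,\eta(v),
\end{equation}
where $S^{n-1}$ has its standard orientation and $g$ is any parallel orthogonal automorphism of $V$.

We apply this to $V=T\Sigma$ with the Levi-Civita connection, and write $\Eu=\Eu(T\Sigma)$ and $\Eu_\de=\Eu(T\de\Sigma)$. Along the boundary, vectors are written as $(h,t)\in\R\oplus T\de\Sigma$, with $h$ the inward component. A bar denotes the reflection $h\mapsto-h$. Since $\Phi_d=\Phi_1\Phi_{d-1}$ there, we have
\begin{equation}\label{eq:theta}
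\vartheta(t):=2\eta(1,t)=\frac{2}{\sqrt\pi}\int_0^\infty\Phi_{d-1}(rt)\,\ee^{-r^2}\dd r,
\end{equation}
where $r$ is treated as a constant in $\Phi_{d-1}(rt)$. In particular $\eta(1,0)=\frac12\Eu_\de$.

\subsection{Propagators and residual fields}
For $j=1,2$ choose a graded space $H_j$ of closed forms vanishing on $\de_j\Sigma$ that maps isomorphically onto $H^\bullet(\Sigma,\de_j\Sigma)$. Let $\sfC_{n,m}(\Sigma)$ be the compactified configuration space of $n$ bulk points and $m$ boundary points (Appendix \ref{app:conf}), and put $\sfC_2(\Sigma)=\sfC_{2,0}(\Sigma)$.

\begin{defn}[Adapted propagator]\label{def:adapted}
An \textsf{adapted propagator} is a smooth $(d-1)$-form $\zeta(p,q)$ on $\sfC_2(\Sigma)$, together with a smooth $(d-1)$-form $\tau$ on $\Sigma$, such that the following hold.
\begin{enumerate}[(P1)]
\item $\zeta$ vanishes for $p\in\de_1\Sigma$ and for $q\in\de_2\Sigma$, and $K:=\dd\zeta$ lies in $H_1\otimes H_2$.
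\item On the face where $p$ and $q$ collide in the bulk, $\zeta=\eta(q-p)+\tau$.
\item On the face where they collide at a point of $\de_j\Sigma$, $\zeta$ equals
\[
\zeta^\de(p,q):=\eta(q-p)+(-1)^j\eta(q-\bar p).
\]
Moreover, $\tau$ restricts on $\de_j\Sigma$ to $\tau^\de:=(-1)^j\eta(1,0)=\frac{(-1)^j}{2}\Eu_\de$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:exist}
Adapted propagators exist. For any of them, $K$ is the inverse of the Poincar\'e pairing between $H_1$ and $H_2$, up to signs depending on the degrees.
\end{prop}

The proof is in Appendix \ref{app:prop}. We fix an adapted propagator. Its regular part $\tau$ will be assigned to tadpoles. By (P2) and \eqref{eq:etaprops},
\begin{equation}\label{eq:dtau}
\dd\tau(p)=K(p,p)+\Eu(p).
\end{equation}

The \textsf{residual fields} are $\sfx^i=\sum_az^{ia}\chi_a$ and $\sfe_i=\sum_az^+_{ia}\chi^a$, of total degrees $|y^i|$ and $|\xi_i|$. Here $\chi_a$ and $\chi^a$ are dual bases of $H_1$ and $H_2$. Let $\ev$ be the substitution $y_v\mapsto\sfx(p_v)$, $\xi_v\mapsto\sfe(p_v)$, where $p_v$ is the position of the vertex $v$. It commutes with $\dd$. By the chain rule and Proposition \ref{prop:exist}, the BV Laplacian $\Delta=\sum\pm\de^2/\de z^{ia}\de z^+_{ia}$ satisfies
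\begin{equation}\label{eq:Delta}
\Delta\circ\ev=-\ev\circ\sum_{u,v}K(p_u,p_v)D_{uv},
\end{equation}
where the sum includes $u=v$. We let this identity fix the signs in $\Delta$.

\subsection{The full covariant state}
Put $L_1=\{y=0\}$ and $L_2=\{\xi=0\}$. We collect the \textsf{composite fields} in a generating function $\F$ of total degree $d-1$. On $\de_j\Sigma$ it is a differential form with values in formal functions on $L_j$. Up to sign, its Taylor coefficients are the composite fields $[\mathbb X^{i_1}\cdots\mathbb X^{i_r}]$ on $\de_1\Sigma$ and $[\mathbb E_{i_1}\cdots\mathbb E_{i_r}]$ on $\de_2\Sigma$, regarded as independent variables. It is convenient to allow an auxiliary term $\F^0$ that is constant on $L_j$, and to write $\F=\F^0+\F^+$. The space of such $\F$ carries the product of the $C^\infty$ topologies.

\begin{defn}[Space of states]
The space $\calH$ consists of formal power series in $\kappa$, $z$, $z^+$ and $\F^+$. The coefficient of a monomial in $\kappa,z,z^+$, at order $m$ in $\F^+$, is a Laurent polynomial in $\eps$ whose coefficients are continuous graded symmetric $m$-linear maps with values in $\Omega^\bullet(B)$.
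\end{defn}

Thus we allow distributional kernels, where \cite{CMW} use smooth kernels on configuration spaces of $\de\Sigma$. To accommodate counterterms we also let the interaction depend on the point of $\Sigma$. Let $\mathfrak n\subset\calA$ be the ideal generated by $\kappa$ and $\Omega^{>0}(B)$. An \textsf{interaction} is an element $J=J^{(0)}+\eps J^{(1)}$ of total degree $d$ with
\[
J^{(0)}\in\Omega^\bullet(\Sigma)\otimes\mathfrak n,\qquad
J^{(1)}\in\Omega^\bullet(\Sigma)\otimes\mathfrak n+\Omega^d(\Sigma)\otimes\calA .
\]

\begin{defn}[Full covariant state]
For an interaction $J$, put
\begin{gather}
P=\sum_{u\neq v}\zeta(p_u,p_v)D_{uv}+\sum_v\tau(p_v)D_{vv},\notag\\
Z(J,\F)=\sum_{n,m\geq0}\frac{\eps^{-n-m}}{n!\,m!}\int_{\sfC_{n,m}(\Sigma)}\ev\,\ee^{\eps P}\big(J_1\cdots J_n\,\F_{n+1}\cdots\F_{n+m}\big).\label{eq:Z}
\end{gather}
The \textsf{full covariant state} is $\bpsi_J=Z(J,\F^+)$.
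\end{defn}

The summands of $P$ have degree $0$ and commute. Expanding $\ee^{\eps P}$ gives the sum over Feynman graphs, with a factor $\eps$ for each edge, a factor $\eps^{-1}$ for each vertex, and residual fields on the leaves. For $J=I$ these are the Feynman rules of \cite{CMW} with tadpoles added; we omit the constant torsion prefactor. The degree of each vertex equals the dimension of the manifold over which it is integrated, so the integrals do not depend on the ordering of the vertices. A vertex $\F^0$ has no half-edges, whence
\begin{equation}\label{eq:F0}
Z(J,\F)=\ee^{\eps^{-1}\int_{\de\Sigma}\F^0}\,\bpsi_J .
\end{equation}

\begin{rem}[Finiteness]\label{rem:finite}
We have $\bpsi_J\in\calH$. Indeed, fix the orders in $\kappa$, $z$, $z^+$ and $\F^+$. This bounds the numbers of leaves, of boundary vertices, and of bulk vertices with coefficients in $\mathfrak n$. Every other bulk vertex carries a $d$-form of its own. Edges have form degree $d-1\geq1$, so their number is bounded as well. Only finitely many graphs remain, apart from copies of the vertex from $\Omega^d(\Sigma)\otimes\calA$ with no half-edges. These sum to an ordinary exponential that does not involve $\eps$.
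\end{rem}

For $a$ and $b$ of degrees $d+1$ and $d$ we define the \textsf{insertion} $Z'(a,b)$ by
\[
Z(J+\theta a,\F+\theta b)=Z(J,\F)+\theta\,Z'(a,b),
\]
where $\theta$ is a parameter of degree $-1$. Explicitly, one adds to \eqref{eq:Z} a last vertex carrying $\eps^{-1}a$ or $\eps^{-1}b$, with the sign $(-1)^\rho$, where $\rho=dn+(d-1)m$ is the total degree of the other vertices. We use the same notation for other functions of $J$ and $\F$.

\subsection{The BFV boundary operator}
Let $\tC_{k,l}$ be the compactified space of $k$ bulk points and $l$ boundary points in a tangent half-space, modulo scaling and tangential translations. It is defined if $k\geq1$ or $l\geq2$, and these spaces form a bundle over $\de\Sigma$. Let $P^\de$ be the operator $P$ with $\zeta^\de,\tau^\de$ in place of $\zeta,\tau$. On $\de_j\Sigma$ define
\begin{equation}\label{eq:U}
\calU=\calU(J,\F)=\sum_{k,l}\frac{\eps^{1-k-l}}{k!\,l!}\int_{\tC_{k,l}}\mult\,\ee^{\eps P^\de}\big(J_1\cdots J_k\,\F_{k+1}\cdots\F_{k+l}\big)\Big|_{L_j}.
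\end{equation}
This is a form with values in functions on $L_j$, of total degree $d$. We split it as $\calU=\calU^0+\calU^+$ in the same way as $\F$. As in Remark \ref{rem:finite}, finitely many graphs contribute at each order in $\kappa$ and $\F$.

\begin{lem}\label{lem:connected}
Only connected graphs with $k\geq1$ contribute to $\calU$. In particular, $\calU$ does not depend on $\F^0$.
\end{lem}

\begin{proof}
If $k=0$ there are no edges, since $\F$ depends only on $\xi$ or only on $y$. The fiber then has positive dimension unless $d=l=2$, and in that case the integrand is $\F^2=0$. Let $k\geq1$ and let the graph be disconnected. Translating one component parallel to the boundary does not change the argument of any angular form. This motion is nontrivial in $\tC_{k,l}$, because scaling changes the heights of the bulk points. Hence the part of the integrand of top degree along the fiber vanishes.
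\end{proof}

\begin{defn}[Full BFV boundary operator]
Let $Q$ be the $\Omega^\bullet(B)$-linear derivation of degree $1$ on functionals of $\F$ given by
\[
Q\F=\calU(J,\F)-\dd\F .
\]
The \textsf{full BFV boundary operator} $\bOm=\bOm_J$ on $\calH$ is defined by
\begin{equation}\label{eq:Omega}
Q\Big(\ee^{\eps^{-1}\int_{\de\Sigma}\F^0}\,\Psi\Big)=\ee^{\eps^{-1}\int_{\de\Sigma}\F^0}\,\eps^{-1}\bOm\Psi,\qquad\Psi\in\calH .
\end{equation}
\end{defn}

This makes sense by Lemma \ref{lem:connected}, and because $Q$ lowers the order in $\F$ by at most one. Written out,
\[
\bOm=-\eps\int_{\de\Sigma}\dd\F^+\frac{\delta}{\delta\F^+}+\int_{\de\Sigma}\calU^0+\eps\int_{\de\Sigma}\calU^+\frac{\delta}{\delta\F^+}.
\]
In the notation of \cite{CMW}, the first term is $\Omega_0$. The other two form $\bOm_{\mathrm{pert}}$, the sum over graphs collapsing at the boundary.

\section{Vanishing of hidden faces}\label{sec:hidden}

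\subsection{The vanishing theorem}
Let $V\to Y$ be an oriented Euclidean bundle of rank $d\geq2$ with a metric connection. Let $\tC_k$ be the compactified space of $k\geq2$ points in a fiber, modulo scaling and translations. Let $\Gamma$ be a directed graph with $k$ vertices and $E$ edges, possibly multiple, and with no tadpoles. Its \textsf{weight} is
\[
w_\Gamma=\int_{\tC_k}\prod_{e}\eta(v_e)\in\Omega^\bullet(Y),
\]
where $v_e=p_v-p_u$ for an edge $e$ from $u$ to $v$.

\begin{thm}[Vanishing of hidden faces]\label{thm:hidden}
If $k\geq3$, then $w_\Gamma=0$. If $k=2$ and $E\neq1$, then $w_\Gamma=0$ provided that $d$ is even or $\dim Y<2d-2$. In particular, for $V=T\Sigma$ only the graphs with two vertices and one edge have nonzero weight.
\end{thm}

\begin{cor}\label{cor:hidden}
With an adapted propagator, every split AKSZ theory is anomaly free in the sense of \cite{CMW}: each Feynman graph integrates to zero over each hidden face.
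\end{cor}

\begin{proof}
By (P2), the restriction of the integrand to a hidden face is a sum of products of angular forms on $\tC_k$, $k\geq3$, with forms pulled back from the base of the face.
\end{proof}

The theorem rests on the following computation. For a real number $u$, consider the inhomogeneous form
\[
\Phi_2^u(s)=\frac1\pi\,\ee^{-|s|^2}\Big(\dd s'\,\dd s''+\frac u2\Big),\qquad s=(s',s'')\in\R^2 .
\]

\begin{lem}[Dimensional reduction]\label{lem:gauss}
Let $T\colon\R^\nu\to\R^E$ be an injective linear map, acting componentwise on $t\in(\R^2)^\nu$. Then the fiber integral along $(\R^2)^\nu\times\R_{>0}^E\to\R_{>0}^E$, $(t,a)\mapsto a$, is given by
\[
\int_{(\R^2)^\nu}\ \prod_{e=1}^E\Phi_2^u\big(a_e(Tt)_e\big)=\Big(\frac{u}{2\pi}\Big)^{E-\nu}.
\]
In particular, all its components of positive degree in the $\dd a_e$ vanish.
\end{lem}

For $u=0$ and the incidence matrix of a graph, this is the non-renormalization theorem of \cite{GKW,BG,WW}.

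\subsection{Proof of Theorem \ref{thm:hidden}}
Let $k=2$. The case $E=0$ is clear. If $d$ is even, then $\eta(-v)=\eta(v)$ has odd degree, so the integrand is zero for $E\geq2$. If $d$ is odd, then $w_\Gamma=\pm\int_{S^{d-1}}\eta^E$. For even $E$ this vanishes, because the antipodal map preserves $\eta^E$ and reverses the orientation. For $E\geq3$ it has degree $(E-1)(d-1)\geq2d-2$.

Now let $k\geq3$. If $\Gamma$ is disconnected, the translations of one component fix all $v_e$. Since $d\geq2$, at each configuration one of them is nontrivial modulo scaling, so $w_\Gamma=0$. Assume from now on that $\Gamma$ is connected. Then $E\geq\nu:=k-1\geq2$.

\subsubsection{Reduction to block diagonal curvature}\label{sec:step1}
At a given point of $Y$, choose a frame whose connection form vanishes at that point. By \eqref{eq:MQ}, $w_\Gamma$ is then a universal polynomial evaluated on the entries of $F$. The value $w_\Gamma(X)$ of this polynomial at $X\in\mathfrak{so}(d)$ is the same integral for $\R^d$, with $\nabla s$ and $F$ replaced by $\dd s$ and $X$. The polynomial is $SO(d)$-invariant. So it suffices to treat block diagonal $X$, with $2\times2$ blocks of Pfaffians $u_1,\dots,u_b$, where $b=\lfloor d/2\rfloor$. For such $X$ the form $\Phi_d$ is the product of $\Phi_2^{u_1},\dots,\Phi_2^{u_b}$ and, if $d$ is odd, of the $1$-form $\Phi_1(s)=\pi^{-1/2}\ee^{-s^2}\dd s$.

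\subsubsection{Schwinger parameters}\label{sec:step2}
By \eqref{eq:eta},
\[
w_\Gamma(X)=\pm\int_{\tC_k\times\R_{>0}^E}\prod_e\Phi_d\big(r_ev_e/|v_e|\big).
\]
This converges absolutely, since the directions $v_e/|v_e|$ are smooth on the compact space $\tC_k$ and the integrand has Gaussian decay in each $r_e$.

Set $p_k=0$, and let $\sigma=\{a\in\R_{>0}^E:\sum_ea_e=1\}$. On configurations of distinct points, the map $(p,a)\mapsto([p],r)$ with $a\in\sigma$ and $r_e=a_e|v_e|$ is a diffeomorphism onto the interior of $\tC_k\times\R_{>0}^E$. Its inverse picks the unique representative $p$ for which $\sum_er_e/|v_e|=1$. The domain is connected and the diagonals have measure zero, so
\begin{equation}\label{eq:schwinger}
w_\Gamma(X)=\pm\int_{(\R^d)^\nu\times\sigma}\prod_e\Phi_d(a_ev_e).
\end{equation}

\subsubsection{Counting degrees}
Since $\Gamma$ is connected, $(v_e)=Tp$ for an injective $E\times\nu$ matrix $T$. By Fubini's theorem we may integrate \eqref{eq:schwinger} over the two-dimensional blocks first. By Lemma \ref{lem:gauss} each block gives a constant. If $d$ is even, we are left with the integral of a $0$-form over $\sigma$, which has dimension $E-1>0$. If $d$ is odd, we are left with the integral of an $E$-form over $\R^\nu\times\sigma$, which has dimension $\nu+E-1>E$. In both cases the integral is zero. \qed

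\subsection{Proof of Lemma \ref{lem:gauss}}
Both sides are polynomial in $u$, so assume $u\neq0$. Regard $a$ as a diagonal matrix and put
\[
g=(T^\top a^2T)^{-1/2},\qquad A=aTg,\qquad \Pi=1-AA^\top .
\]
Then $A^\top A=1$, and $\Pi$ is the orthogonal projection that kills the image of $A$. The substitution $t\mapsto gt$ is an orientation preserving bundle automorphism, so it does not change the fiber integral. Writing $t=(t',t'')$, $s'=At'$ and $s''=At''$, the integrand becomes
\begin{equation}\label{eq:integrand}
\Big(\frac u{2\pi}\Big)^E\exp\Big(-|t'|^2-|t''|^2+\frac2u\,(\dd s')^\top\dd s''\Big).
\end{equation}

The matrix $\Lambda=a^{-1}\dd a$ is a \emph{diagonal} matrix of $1$-forms, so $\Lambda^2=0$. From $\dd A=\Lambda A+Ag^{-1}\dd g$ we get $\Pi\,\dd A=\Pi\Lambda A$. Hence
\[
(\dd A)^\top\Pi\,\dd A=A^\top\Lambda(1-AA^\top)\Lambda A=-\Xi^2,\qquad \Xi:=A^\top\Lambda A .
\]
Inserting $1=AA^\top+\Pi$ gives
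\[
(\dd s')^\top\dd s''=(\dd t'+A^\top\dd A\,t')^\top(\dd t''+A^\top\dd A\,t'')-t'^\top\Xi^2t'' .
\]
The first term on the right is a sum of $\nu$ products of two $1$-forms. Only its $\nu$-th power contains all the differentials $\dd t'_i,\dd t''_i$, and the coefficient of $\prod_i\dd t_i'\dd t_i''$ in its contribution to the exponential is $(2/u)^\nu$. The fiber integral of \eqref{eq:integrand} is therefore
\[
\Big(\frac u{2\pi}\Big)^{E-\nu}\pi^{-\nu}\int_{\R^{2\nu}}\exp\Big(-|t'|^2-|t''|^2-\frac2u\,t'^\top\Xi^2t''\Big)\prod_i\dd t_i'\,\dd t_i'' .
\]
As $\Xi$ is a symmetric matrix of $1$-forms, $\Xi^2$ is antisymmetric, and its entries are commuting and nilpotent. Integrating over $t'$ and then over $t''$ yields
\[
\Big(\frac u{2\pi}\Big)^{E-\nu}\det\big(1+u^{-2}\Xi^4\big)^{-1/2}.
\]
For any matrix of $1$-forms and any $i\geq1$, cyclicity of the trace gives $\tr\Xi^{2i}=-\tr\Xi^{2i}=0$. So the determinant, which equals $\exp\tr\log(1+u^{-2}\Xi^4)$, is $1$. \qed

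\section{The modified differential Quantum Master Equation}\label{sec:mdQME}

\subsection{The counterterm}
Recall that the theory on $\Sigma$ is \textsf{exceptional} if $d$ is even, $\de\Sigma=\varnothing$, $\chi(\Sigma)\neq0$ and $[\mu]\neq0$. Otherwise at least one of the following cases applies.

\begin{defn}[Corrected interaction]\label{def:counter}
A \textsf{corrected interaction} is one of the following.
\begin{enumerate}[(a)]
\item If $d$ is odd, $J=I$.
\item If $d$ is even, and $\de\Sigma\neq\varnothing$ or $\chi(\Sigma)=0$, then $J=I-\eps\gamma\mu$, where $\gamma\in\Omega^{d-1}(\Sigma)$ and $\dd\gamma=\Eu$.
\item If $d$ is even and $[\mu]=0$, then $J=I-\eps\,\Eu\,f$, where $f\in\calA$ has degree $0$ and $\delta f=\mu$.
\end{enumerate}
\end{defn}

The form $\gamma$ in (b) exists because $H^d(\Sigma)=0$ if $\de\Sigma\neq\varnothing$, while $\int_\Sigma\Eu=\chi(\Sigma)$ if $\Sigma$ is closed. This counterterm amounts to assigning $\tau-\gamma$ to tadpoles, and $\bOm$ then depends on $\gamma|_{\de\Sigma}$. The counterterm in (c) vanishes on $\de\Sigma$ and does not affect $\bOm$.

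\subsection{The main theorem}

\begin{thm}[mdQME for general split AKSZ theories]\label{thm:mdQME}
Consider a split AKSZ theory on $\Sigma$ that is not exceptional, and let $J$ be a corrected interaction. Then
\[
\Big(\dd_x-\ii\hbar\Delta+\frac{\ii}{\hbar}\bOm_J\Big)\bpsi_J=0 .
\]
\end{thm}

We deduce this from a formula that holds for every interaction. Define the \textsf{anomaly} of $J$ by
\[
\calO(J)=(\dd+\dd_x)J+\tfrac12\{J,J\}+\eps\,\Eu\,DJ .
\]

\begin{prop}[Anomaly formula]\label{prop:anomaly}
For every interaction $J$,
\[
(\dd_x+\eps\Delta+Q)\,Z(J,\F)=Z'\big(\calO(J),0\big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:mdQME}]
By Proposition \ref{prop:anomaly}, \eqref{eq:F0} and \eqref{eq:Omega}, it suffices to show that $\calO(J)=0$. By \eqref{eq:CME}, $\calO(I)=\eps\,\Eu\,DI$. This settles case (a), where $\Eu=0$. In case (b) we have $\gamma^2=0$ and $\Eu\,\gamma=0$, so
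\[
\calO(J)=\eps\,\Eu\,\mu-\eps(\dd+\delta)(\gamma\mu)=\eps\,\Eu\,\mu-\eps\,\Eu\,\mu+\eps\gamma\,\delta\mu=0 .
\]
In case (c) we have $\Eu^2=0$, so $\calO(J)=\eps\,\Eu\,(\mu-\delta f)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:anomaly}}
As in \cite{CMR,CMW}, we apply Stokes' theorem to each integrand of \eqref{eq:Z}. We compute separately the sum of the integrals of their differentials and the sum of the contributions of the faces.

\subsubsection{The differential of the integrand}
By (P1) and \eqref{eq:dtau},
\[
[\dd,P]=\sum_{u,v}K(p_u,p_v)D_{uv}+\sum_v\Eu(p_v)D_{vv},
\]
and this operator commutes with $P$. Also $D\F=0$. Using \eqref{eq:Delta}, the integrals of the differentials add up to
\begin{equation}\label{eq:interior}
Z'\big(\dd J+\eps\,\Eu\,DJ,\ \dd\F\big)-\eps\Delta Z .
\end{equation}

\subsubsection{Faces in the bulk}\label{sec:bulkfaces}
Consider the face where a set $S$ of $k\geq2$ bulk points merges into a bulk point $w$. Order the vertices so that $S$ comes last. By (P2), on this face $P=P_{\mathrm{out}}+P_{\mathrm{in}}$, where
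\[
P_{\mathrm{in}}=\sum_{u\neq v\in S}\eta(p_v-p_u)D_{uv}.
\]
The operator $P_{\mathrm{out}}$ consists of $\tau(p_w)\sum_{u,v\in S}D_{uv}$ and of the terms of $P$ with an index outside $S$. By \eqref{eq:leibniz}, $\mult$ intertwines $P_{\mathrm{out}}$ with the operator $P$ of the merged configuration, including its tadpole at $w$. Moreover $\ev$ factors through $\mult$.

By Lemma \ref{lem:stokes}(i), the face contributes with the same sign $(-1)^\rho$ as an insertion at the last vertex. There are $\binom nk$ choices of $S$. Hence the bulk faces add up to $Z'(c,0)$, where
\[
c=\sum_{k\geq2}\frac{\eps^{1-k}}{k!}\int_{\tC_k}\mult\,\ee^{\eps P_{\mathrm{in}}}(J_1\cdots J_k).
\]
By Theorem \ref{thm:hidden} only the terms with two vertices and one edge survive. Thus
\begin{equation}\label{eq:c}
c=\frac12\int_{\tC_2}\eta(p_2-p_1)\,\mult\big(D_{12}+(-1)^dD_{21}\big)(J_1J_2)=-\frac12\{J,J\}.
\end{equation}
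In the last step, moving $\eta$ to the right of an element of degree $d+1$ gives $(-1)^{d-1}$, and the orientation of $\tC_2$ gives $(-1)^d$.

\subsubsection{Faces at the boundary}\label{sec:bdryfaces}
Suppose now that a set $S$ of $k$ bulk points and $l$ boundary points merges into a point $w$ of $\de_j\Sigma$. By (P3), the terms of $P$ with both indices in $S$ restrict to $P^\de$. By \eqref{eq:leibniz}, $\mult$ intertwines the other terms with the operator $P$ of the merged configuration, without a tadpole at $w$.

Let $j=1$. Then $\zeta(p_w,\cdot)=0$ by (P1), so none of these other terms differentiates in $y_w$. Also $\sfx(p_w)=0$. We may therefore restrict the merged vertex to $L_1$ before applying them. After this restriction a tadpole at $w$ acts by zero. For $j=2$ the same holds with $\xi_w$, $\sfe$ and $L_2$. By Lemma \ref{lem:stokes}(i) and \eqref{eq:U}, the boundary faces add up to $Z'(0,\calU)$.

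\subsubsection{Conclusion}
Equating \eqref{eq:interior} with the sum over all faces gives
\[
\eps\Delta Z=Z'\Big(\dd J+\tfrac12\{J,J\}+\eps\,\Eu\,DJ,\ \dd\F-\calU\Big).
\]
It remains to add $\dd_xZ=Z'(\dd_xJ,0)$ and $QZ=Z'(0,\calU-\dd\F)$. \qed

\subsection{Flatness of the quantum GBFV operator}
Following \cite{CMW}, we call $\nG$ the \textsf{quantum Grothendieck BFV (GBFV) operator}.

\begin{thm}\label{thm:flat}
If $\calO(J)$ vanishes on $\de\Sigma$, then $\nG^2=0$. This applies to every corrected interaction.
\end{thm}

\begin{proof}
The operator $\Delta$ squares to zero. It anticommutes with $\dd_x$ and $Q$, because these do not involve the residual fields. By \eqref{eq:Omega} it suffices to show that the derivation $(\dd_x+Q)^2$ vanishes on $\F$.

Apply Lemma \ref{lem:stokes}(ii) to the integrands of \eqref{eq:U}. The forms $\zeta^\de$ and $\tau^\de$ are closed, since their differentials are $d$-forms pulled back from $\de\Sigma$. So the integrals of the differentials add up to $\calU'(\dd J,\dd\F)$.

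By \eqref{eq:etaprops}, $\zeta^\de$ satisfies the boundary conditions in (P1). It restricts to $\eta+\tau^\de$ when its two points collide in the interior of the half-space, and to $\zeta^\de$ when they collide at the boundary. Hence the arguments of \ref{sec:bulkfaces} and \ref{sec:bdryfaces} apply, with the final merging and restriction to $L_j$ in place of $\ev$. The faces add up to $\calU'(-\frac12\{J,J\},\calU)$, and so
\[
\dd\,\calU=\calU'\big(\dd J+\tfrac12\{J,J\},\ \dd\F-\calU\big).
\]
Since $\dd_x+Q$ anticommutes with $\dd$, we obtain
\[
(\dd_x+Q)^2\F=\calU'(\dd_xJ,\ \calU-\dd\F)+\dd\,\calU=\calU'\big((\dd+\dd_x)J+\tfrac12\{J,J\},\ 0\big).
\]
The first argument on the right agrees with $\calO(J)$ on $\de\Sigma$, so this is zero.
\end{proof}

\subsection{The exceptional case}
Let $\Sigma$ be closed, so that $\bOm=0$. Write $\bpsi_I=\ee^{W/\eps}$. The \textsf{effective action} $W=W_0+\eps W_1+\cdots$ is the sum over connected graphs, weighted by $\eps^{\text{loops}}$, and $W_0$ is the sum over trees. Let $(\ ,\ )$ be the bracket generated by $\Delta$, so that $\Delta(fg)=(\Delta f)g+f\Delta g+(f,g)$ for even $f,g$. For a series $\widetilde W$ of degree $0$, the mdQME for $\ee^{\widetilde W/\eps}$ reads
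\begin{equation}\label{eq:QMEW}
\dd_x\widetilde W+\tfrac12(\widetilde W,\widetilde W)+\eps\Delta\widetilde W=0 .
\end{equation}

\begin{thm}\label{thm:sharp}
If the theory on $\Sigma$ is exceptional, then \eqref{eq:QMEW} has no solution of the form $\widetilde W=W_0+\eps\widetilde W_1+\cdots$ with coefficients of degree $0$ in $\Omega^\bullet(B)[[\kappa,z,z^+]]$.
\end{thm}

\begin{proof}
Since $\calO(I)=\eps\,\Eu\,\mu$, Proposition \ref{prop:anomaly} gives
\[
\dd_xW+\tfrac12(W,W)+\eps\Delta W=\eps\,W'(\Eu\,\mu).
\]
Suppose that $\widetilde W$ is a solution and put $g=\widetilde W_1-W_1$. Comparing the two equations at order $\eps$,
\begin{equation}\label{eq:oneloop}
\dd_xg+(W_0,g)=-W_0'(\Eu\,\mu).
\end{equation}
We restrict this to constant residual fields. Let $\iota^*$ set to zero the coordinates $z,z^+$ that multiply forms of positive degree, and identify the coefficients of the function $1$ with $y,\xi$. It takes values in $\calA$ and commutes with $\dd_x$.

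A tree with $n$ vertices is integrated over a space of dimension $nd$, and its edges supply the form degree $(n-1)(d-1)$. If it carries only one further nonconstant form, then it contributes only when $n=1$ and that form has degree $d$. This has two consequences. First,
\[
\iota^*W_0'(\Eu\,\mu)=\chi(\Sigma)\,\mu .
\]
Second, $\iota^*$ of a first derivative of $W_0$ vanishes unless we differentiate in the coefficient of a $d$-form, and then only the term $\int_\Sigma\ev I$ of $W_0$ contributes. The bracket pairs these coefficients with those of the function $1$. So $\iota^*(W_0,g)$ depends only on $f:=\iota^*g$.

To compute it we may therefore replace $g$ by $f(\sfx(p),\sfe(p))$ for a fixed point $p\in\Sigma$. By \eqref{eq:Delta},
\[
\iota^*(W_0,g)=-\int_{q\in\Sigma}\mult\big(K(q,p)D_{12}+K(p,q)D_{21}\big)(I_1f_2)=\{I,f\}.
\]
Here we used $\int_qK(p,q)=\int_qK(q,p)=-1$, which follows for even $d$ from (P2) and Stokes' theorem on the complement of a small ball around $p$. Thus \eqref{eq:oneloop} restricts to $\delta f=-\chi(\Sigma)\mu$. This is impossible if $\chi(\Sigma)\neq0$ and $[\mu]\neq0$.
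\end{proof}

\begin{ex}
Consider $BF$ theory for a Lie algebra that is not unimodular (Example \ref{ex:BF}). The mdQME can be solved in all odd dimensions $d\geq3$, on tori, and on every connected manifold with nonempty boundary. It cannot be solved on an even-dimensional sphere.
\end{ex}

\section{The BFV boundary operator in dimension at least three}\label{sec:Omega}

\subsection{The closed formula}
Define a second order operator $\F^{(2)}$ by
\[
\F^{(2)}G=\mult\big(D_{12}^2+D_{21}^2\big)(\F_1G_2).
\]
It contracts the Hessian of $\F$ along $L_j$ with the Hessian of $G$ in the conjugate variables.

\begin{thm}\label{thm:Omega}
Let $d\geq3$ and let $J$ be an interaction. Every graph with at least two bulk vertices contributes zero to $\calU$. On $\de_j\Sigma$,
\begin{equation}\label{eq:closed}
\calU(J,\F)=\ee^{\{\F,\,\cdot\,\}}\Big(J+\frac{\eps}{2}\,\Eu_\de\,\big(\F^{(2)}J+(-1)^jDJ\big)\Big)\Big|_{L_j}.
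\end{equation}
For even $d$ the term with $\Eu_\de$ is absent.
\end{thm}

\begin{rem}
The term $\ee^{\{\F,\cdot\}}J|_{L_j}$ is the value of $J$ on the Lagrangian submanifold with generating function $\F$. For linear $\F$ on $\de_1\Sigma$ it is $J(\mathbb X,\xi)$, and in $\bOm$ each monomial in $\xi$ becomes the derivative in the corresponding composite field. This is the standard ordering quantization of the BFV action.

For $BF$ theory in odd dimension, \cite{CMR} find possible further terms coming from wheels, such as a multiple of $\int_{\de\Sigma}\tr\ad_{\mathbb X}^d$, and ask in Remark 4.22 whether their coefficients are nonzero. By the theorem, all wheels with at least two bulk vertices have coefficient zero for an adapted propagator.
\end{rem}

\subsection{Proof of Theorem \ref{thm:Omega}}

\subsubsection{Several bulk vertices}
Let $k\geq2$. By Lemma \ref{lem:connected} we may assume that the graph is connected. Tadpoles contribute forms pulled back from $\de\Sigma$, so we remove them. Expanding each $\zeta^\de$ into its two terms, we have to show that
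\[
\int_{\tC_{k,l}}\prod_{e=1}^E\eta(v_e)=0,
\]
where $v_e$ is $p_v-p_u$ or $p_v-\bar p_u$ for an edge $e$ from $u$ to $v$.

As in \ref{sec:step1}, this integral is an $SO(d-1)$-invariant polynomial $w$ evaluated on the curvature of $\de\Sigma$. Take a block diagonal $X\in\mathfrak{so}(d-1)$ with parameters $u_1,\dots,u_b$, where $b=\lfloor(d-1)/2\rfloor\geq1$. Put $\nu=k+l-1$. The change of variables of \ref{sec:step2} gives
\[
w(X)=\pm\int_{\R_{>0}^k\times(\R^{d-1})^\nu\times\sigma}\prod_e\Phi_d(a_ev_e),
\]
where $\R_{>0}^k$ parametrizes the heights of the bulk points. The reflection does not affect the tangential components of the $v_e$. These are given by the incidence matrix of a connected graph, which is injective modulo translations. So Lemma \ref{lem:gauss} applies to each tangential block, and the blocks together give a constant multiple of $(u_1\cdots u_b)^{E-\nu}$.

If $d$ is odd, an $E$-form on $\R_{>0}^k\times\sigma$ remains. This space has dimension $k+E-1>E$, so $w=0$.

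If $d$ is even, a $2E$-form on $\R_{>0}^k\times\R^\nu\times\sigma$ remains. Its integral vanishes unless $E-\nu=k-1$. Hence $w(X)=C\,(u_1\cdots u_b)^{k-1}$ for a constant $C$. Reversing one coordinate of the first block together with the unpaired tangential coordinate is an element of $SO(d-1)$ that sends $u_1$ to $-u_1$. So $C=0$ for $k=2$. For $k\geq3$, evaluating $w$ on the curvature gives a form on $\de\Sigma$ of degree $(d-2)(k-1)\geq2d-4$. This exceeds $d-1$ because $d\geq4$.

\subsubsection{One bulk vertex}
Place the bulk point at $(1,0)$ and each boundary point $w$ at $(0,t_w)$. Up to a set of measure zero this identifies $\tC_{1,l}$ with $(\R^{d-1})^l$, preserving orientations. By (P3) and \eqref{eq:etaprops}, the edges at $w$ are given by the operator $c_j\,\vartheta(t_w)D^{w}$, where
\[
c_1=-1,\quad D^w=D_{1w}\quad\text{on }\de_1\Sigma,\qquad\qquad c_2=(-1)^{d-1},\quad D^w=D_{w1}\quad\text{on }\de_2\Sigma .
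\]
By \eqref{eq:theta}, $\vartheta$ is an average of rescaled Mathai--Quillen forms, so $\int\vartheta=1$. For even $d$ we have $\vartheta^2=0$. For odd $d$, Lemma \ref{lem:gauss} with $\nu=1$, applied to each block, gives $\int\vartheta^i=\Eu_\de^{\,i-1}$ for $i\geq1$. This is zero for $i\geq3$. So each boundary vertex carries one or two edges.

Integrate over the boundary vertices one at a time, starting with the last, and let $G$ be the product of the preceding factors. A vertex with one edge gives
\[
\int c_j\,\vartheta\,D^w(G\,\F_w)=c_j(-1)^{(d-1)|G|}D^w(G\,\F_w)=c_j\,D^w(\F_wG).
\]
By \eqref{eq:bracket}, this is the action of $\{\F,\cdot\}$ on the bulk vertex. A vertex with two edges acts by $\frac\eps2\Eu_\de\F^{(2)}$. These two operators commute, since they differentiate only in the variables on which $\F$ does not depend. The tadpoles act on $J$ by $\ee^{\eps\tau^\de D}$. Summing over $l$,
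\[
\calU=\exp\Big(\{\F,\cdot\}+\frac\eps2\Eu_\de\F^{(2)}\Big)\,\ee^{\eps\tau^\de D}J\,\Big|_{L_j}.
\]
Since $\tau^\de=\frac{(-1)^j}2\Eu_\de$ and $\Eu_\de^2=0$, this is \eqref{eq:closed}. \qed

\appendix

\section{Configuration spaces and their orientations}\label{app:conf}

\subsection{Boundary strata}
We use the following standard facts on the Fulton--MacPherson--Axelrod--Singer compactification; see \cite{AS,K2,CILW} and \cite[Appendix A]{CMW}. The space $\sfC_{n,m}(\Sigma)$ is a compact manifold with corners. The maps to $\Sigma$ and to $\sfC_2(\Sigma)$ that remember one or two of the points are smooth. The faces of codimension one are of two types.
\begin{enumerate}[(I)]
\item A cluster of $k\geq2$ bulk points merges into a point of $Y=\Sigma$.
\item A cluster of $k$ bulk points and $l$ boundary points, with $k\geq1$ or $l\geq2$, merges into a point of $Y=\de\Sigma$.
\end{enumerate}
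Each face fibers over the space of merged configurations, with fiber $C'=\tC_k$ or $C'=\tC_{k,l}$ respectively. The spaces $\tC_k$ and $\tC_{k,l}$ are compact manifolds with corners, on which the directions of $p_v-p_u$ and, in the second case, of $p_v-\bar p_u$ are smooth. The faces of $\tC_{k,l}$ have the same description, except that a cluster of type (II) must be a proper subset of the points.

\subsection{Stokes' theorem}
We orient $\sfC_{n,m}(\Sigma)$ as a product. We orient $C'$ so that the map that expands a cluster,
\[
\R_{>0}\times Y\times C'\to\Sigma^k\times(\de\Sigma)^l,\qquad(r,p,c)\mapsto\exp_p(rc),
\]
preserves orientation for small $r$. Here $c$ is a normalized representative, and $l=0$ for type (I). In particular, $\tC_2$ is the unit sphere of the vector $p_2-p_1$ with $(-1)^d$ times its standard orientation.

\begin{lem}\label{lem:stokes}
\leavevmode
\begin{enumerate}[(i)]
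\item Let $\omega$ be a form on $\sfC_{n,m}(\Sigma)$ with graded coefficients, of total degree $dn+(d-1)m$. Then $\int\dd\omega$ is a sum of contributions of the faces.
\item Let $\omega$ be such a form on the $\tC_{k,l}$-bundle over $\de\Sigma$, of total degree $dk+(d-1)l$. Then $\int_{\tC_{k,l}}\dd\omega-\dd\int_{\tC_{k,l}}\omega$ is a sum of contributions of the faces.
\end{enumerate}
In both cases, a face whose cluster comes last in the ordering of the points contributes $(-1)^\rho\int\int_{C'}\omega$. The outer integral is over the merged configurations, with the merged point last. The number $\rho$ is the dimension of the product $N$ of copies of $\Sigma$ and $\de\Sigma$ indexed by the points outside the cluster.
\end{lem}

\begin{proof}
(i) The relevant terms of $\omega$ are $\beta\alpha$, where $\alpha$ is a form of codegree one and the coefficient $\beta$ has degree $1$. Since $\dd(\beta\alpha)=-\beta\,\dd\alpha$, we have $\int\dd\omega=\int_\de\omega$ for the orientation with the inward normal first. Near the face the orientation is that of
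\[
N\times\R_{>0}\times Y\times C'=(-1)^\rho\,\R_{>0}\times(N\times Y)\times C',
\]
and the factor $\R_{>0}$ is the inward normal.

(ii) Now $\alpha$ has codegree one along the fiber, and $\beta$, which includes forms on $\de\Sigma$, has degree $d+1$. So the difference equals $(-1)^d\int_\de\omega$. Let $C''$ be the space of merged configurations. By definition of its orientation, $N\times Y=\R_{>0}\times\de\Sigma\times C''$. Substitute this in the display above and move the inward normal past the $d$-dimensional factor $\R_{>0}\times\de\Sigma$. This shows that the face is oriented as $(-1)^{\rho+d}\,C''\times C'$.
\end{proof}

\section{Construction of adapted propagators}\label{app:prop}
We prove Proposition \ref{prop:exist} by the method of image charges, which is also used in \cite[Appendix B]{CMR}.

\subsection{A parametrix}
Let $\widehat\Sigma$ be the double of $\Sigma$, with its reflection $p\mapsto\bar p$. Choose a cutoff function $\lambda$ that equals $1$ near $0$ and is supported below both the injectivity radius of $\widehat\Sigma$ and the width of the product collar. The form
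\[
\widehat\eta(p,q)=\lambda(\operatorname{dist}(p,q))\,\eta(\exp_p^{-1}q)
\]
is smooth on $\sfC_2(\widehat\Sigma)$. Its differential $\dd\lambda\,\eta-\lambda\,\Eu$ is smooth on $\widehat\Sigma\times\widehat\Sigma$. The reflection is an orientation reversing isometry, so $\widehat\eta(\bar p,\bar q)=-\widehat\eta(p,q)$.

For $p,q\in\Sigma$, the form $\widehat\eta(\bar p,q)$ is supported where both points lie in the collar of the same $\de_j\Sigma$. With this $j$, put
\[
\zeta_0(p,q)=\widehat\eta(p,q)+(-1)^j\,\widehat\eta(\bar p,q).
\]
In the collar we have $\exp_{\bar p}^{-1}q=(h_p+h_q,t)$, where $h_p,h_q\geq0$ are the heights and $t$ is the tangential displacement. The direction of this vector is a smooth function of the direction of $(h_p,h_q,t)$. Hence $\zeta_0$ is smooth on $\sfC_2(\Sigma)$.

The form $\zeta_0$ vanishes for $p=\bar p\in\de_1\Sigma$. By the reflection rule it also vanishes for $q=\bar q\in\de_2\Sigma$. It satisfies (P2) and (P3) with
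\[
\tau_0(p)=(-1)^j\,\widehat\eta(\bar p,p)=\tfrac{(-1)^j}{2}\lambda(2h_p)\,\Eu_\de .
\]

\subsection{The smooth correction}
The form $\dd\zeta_0$ is smooth and closed on $\Sigma\times\Sigma$, and it vanishes on $\de_1\Sigma\times\Sigma$ and on $\Sigma\times\de_2\Sigma$. By the K\"unneth theorem for relative de Rham cohomology, $\dd\zeta_0=K+\dd\beta$, where $K\in H_1\otimes H_2$ and $\beta$ is a smooth form that vanishes on the same two faces. Put
\[
\zeta=\zeta_0-\beta,\qquad \tau(p)=\tau_0(p)-\beta(p,p).
\]
Then (P1) and (P2) hold. So does (P3), because $\beta$ vanishes on the diagonal of $\de\Sigma$.

Finally, let $\zeta$ be any adapted propagator, and let $\alpha_j\in H_j$ have complementary degrees. Apply Stokes' theorem to $\alpha_2(p)\zeta(p,q)\alpha_1(q)$ on $\sfC_2(\Sigma)$. On each face of type (II) one of the three factors vanishes. By (P2) the remaining face gives
\[
\int_{\Sigma\times\Sigma}\alpha_2(p)K(p,q)\alpha_1(q)=\pm\int_\Sigma\alpha_2\,\alpha_1,
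\]
with a sign that depends only on the degrees. This is the claim about $K$. \qed

\end{document}
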